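# Two cells per embryo: recovering curves of probability measures without time labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A developing population of cells traces a curve of probability measures. Warren, Afanassiev, Kobayashi, Kim and Schiebinger recover this curve from embryos of unknown ages, provided that the number of cells per embryo tends to infinity. We show that this number can stay bounded.

For a diffusion on the torus in an unknown potential, observed at uniformly distributed hidden times, four cells per embryo always determine the potential, the curve, and the direction and speed of time. If the distribution of the times is also unknown, six cells always determine the potential. For an open dense set of models in dimension at least three, two cells per embryo at uniform hidden times suffice to estimate the drift and the curve at the minimax rate of the best experiment with known times. Finally, with no dynamics assumed, four cells per embryo suffice to recover a generic Lipschitz curve in Wasserstein space.

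## 1. Introduction

Single-cell sequencing destroys the cells it measures, so a developmental time course must be assembled from different embryos. Each embryo contributes a batch of cells drawn from one point $\rho_t$ of a curve of probability measures. Warren et al. [19] proposed to collect many embryos at once without recording their ages, and then to recover the curve as a principal curve [9] in Wasserstein space.

In this experiment, hidden times $t_1,\dots,t_N$ are drawn independently from a law $\nu$, and embryo $n$ yields $M$ independent cells with law $\rho_{t_n}$. The data are thus $N$ independent draws from the *batch law*
$$Q_M=\int\rho_t^{\otimes M}\,d\nu(t).$$

The consistency theorem of [19] takes $\nu$ uniform. It needs $M\to\infty$, because it replaces each $\rho_{t_n}$ by the empirical measure of its batch. It gives no rate and leaves the direction of time undetermined. The authors ask how many cells per time point are needed [19, Section 4.2], and they call for a joint analysis with trajectory inference [19, Section 5]. They expect a trade-off, with ordering favouring large $M$ and inference of the dynamics favouring large $N$.

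We answer these questions for the drift-diffusion that motivates [19]. With bounded $M$, no individual embryo can be dated accurately. But the cells of one embryo share an age and are therefore dependent, and this dependence determines the dynamics.

### 1.1. Contributions and overview

Let $V=(\mathbb R/\mathbb Z)^d$. The marginals of $dX_t=-\nabla\Psi(X_t)\,dt+\sqrt2\,dW_t$ are
$$\rho_t=e^{tL}\rho_0,\qquad L\rho=\Delta\rho+\operatorname{div}(\rho\nabla\Psi),$$
and they converge to $\rho_\infty\propto e^{-\Psi}$.

A *model* $\theta=(\Psi,\rho_0,\nu)$ consists of a smooth potential with $\int\Psi=0$, a bounded probability density $\rho_0$, and a law $\nu$ whose support is an interval $[0,T]$ with $T>0$. All three are unknown. An unknown constant diffusivity is absorbed by rescaling time and $\Psi$. The model is *uniform* if $\nu$ is uniform on $[0,T]$.

We call the model *cyclic* if the densities $\rho_t$ span a dense subspace of $L^2(V)$. Equivalently, $L$ has simple spectrum and $\rho_0$ has a nonzero component along every eigenfunction.

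**Theorem 1.1 (Identifiability).** *Let $\theta$ be any model with $\rho_0\ne\rho_\infty$.*

*(a) Suppose $\theta$ is uniform. Among uniform models, $Q_4$ determines $(\Psi,\rho_0,T)$. If $d\ge2$ and $\theta$ is cyclic, then $Q_2$ already does.*

*(b) Among all models, $Q_6$ determines $\Psi$. If $d\ge2$ and $\theta$ is cyclic, then $Q_4$ determines $(\Psi,\rho_0,\nu)$.*

The competing models need not be cyclic. One cell is not enough: for smooth $\rho_0$, the law $Q_1$ is also produced by the stationary diffusion in the potential $-\log Q_1$.

For rates, fix $d\ge2$, $\alpha\ge d+6$ and $B>1$, and write $\|\cdot\|_s$ for the norm of $H^s(V)$. Let $\Theta$ be the set of uniform models $(\Psi,\rho_0,T)$, now of finite smoothness, with
$$\|\Psi\|_\alpha\le B,\qquad\|\rho_0\|_\alpha\le B,\qquad\rho_0\ge1/B,\qquad1/B\le T\le B.$$
We give $\Theta$ the topology of uniform convergence, in which it is compact. Put
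$$r(n)=n^{-(\alpha+1)/(2\alpha+d)}.$$

**Theorem 1.2 (Two cells per embryo are rate-optimal).** *There are an estimator $\hat\theta$ and an open dense set $\Theta_0\subset\Theta$, containing every smooth cyclic model in $\Theta$, with the following properties.*

*(i) Uniformly over $N\ge1$, $M\ge2$ and $\theta$ in any compact subset of $\Theta_0$,*
$$\mathbb E\sup_{0<t\le B}t\,W_2(\hat\rho_t,\rho_t)+\mathbb E|\hat T-T|\lesssim\varepsilon,\qquad\mathbb E\|\nabla\hat\Psi-\nabla\Psi\|_0\lesssim\varepsilon^{\frac{\alpha-1}{\alpha+1}},$$
*where $\varepsilon=r(NM)+N^{-1/2}$. If $d=2$, the term $r(NM)$ is multiplied by $\sqrt{\log(NM)}$.*

*(ii) Consider any experiment that observes $n$ cells at known times in $[0,B]$, possibly chosen adaptively. Fix $t\in(0,B]$ and a nonempty open set $O\subset\Theta$. For large $n$, every estimator satisfies*
$$\sup_{\theta\in O}\mathbb E\,W_2(\hat\rho_t,\rho_t)\gtrsim r(n),\qquad\sup_{\theta\in O}\mathbb E\|\nabla\hat\Psi-\nabla\Psi\|_0\gtrsim r(n)^{\frac{\alpha-1}{\alpha+1}}.$$

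For $M=2$ and $n=2N$ the bounds match when $d\ge3$, and they match up to a logarithm when $d=2$. So on $\Theta_0$ the anticipated trade-off does not appear in the rates. Pairs of cells of unknown age do as well as any design with the same budget and known ages.

Section 2 treats general curves and shows that Wasserstein principal curves can be made consistent with $M=4$ for a generic Lipschitz curve. Section 3 gives the steps leading to Theorem 1.1. Section 4 defines the estimator and states the stability inequality behind Theorem 1.2. Proofs are in Appendix B.

### 1.2. Related work

**Comparison to work on principal curves and seriation.** The method of [19] and seriation methods such as [12] locate or order the individual observations, which must therefore be informative. We work with the law of a batch instead. Lo and Khoo [14] also use moments to recover a curve, in the setting of Euclidean data with Gaussian noise.

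**Comparison to work on mixtures.** In nonparametric mixtures, three conditionally independent measurements typically give identifiability and two do not [2, 7]. Hu and Schennach [10] treat a continuous latent variable under completeness assumptions. Vandermeulen and Scott [18] show that arbitrary mixtures of $k$ measures need batches of size $2k-1$, and that size four determines a finite mixture with linearly independent components.

Section 2 extends this last result to curves, using the flat extension idea of Curto and Fialkow [5]. The unconditional statements in Theorem 1.1 assume no linear independence, and the two-cell results go below the usual threshold of three. Both rely on the dynamics.

**Comparison to work on trajectory inference.** The theory in [4, 6, 13, 21] uses known times. Weinreb et al. [20] describe the limits of inference from a single snapshot. Hashimoto, Gifford and Jaakkola [8] recover $\Psi$ from $\rho_0$, $\rho_T$ and $\int_0^T\rho_t\,dt$. Our identity (1) is the two-cell version of their equation, and our difficulty is that $\rho_0$ and $\rho_T$ are not observed. Huang and Schneider [11] use Lyapunov equations and moment tensors to learn finite-dimensional dynamics from unordered data. The rate $r(n)$ is the one found by Niles-Weed and Berthet [15] for estimating a single smooth density in Wasserstein distance.

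## 2. Batch laws of general curves

Write $\mu(f)=\int f\,d\mu$. Let $\rho:[0,T]\to\mathcal P(V)$ be continuous. As in [19], the *data distribution* is $\Lambda=\rho_\#\nu\in\mathcal P(\mathcal P(V))$, so that $Q_M=Q_M(\Lambda):=\int\mu^{\otimes M}d\Lambda(\mu)$.

A *polynomial of degree at most $m$* on $\mathcal P(V)$ is a function $\mu\mapsto\mu^{\otimes m}(F)$ with $F\in C(V^m)$.

**Lemma 2.1.** *If the polynomials of degree at most $m$ are dense in $L^2(\Lambda)$, then $Q_{2m+2}$ determines $\Lambda$ among all elements of $\mathcal P(\mathcal P(V))$.*

Call $\rho$ *complete* if the functions $t\mapsto\rho_t(f)$, for $f\in C(V)$, are dense in $C[0,T]$. A complete curve is injective and satisfies the hypothesis of the lemma with $m=1$.

Let $\hat Q_4$ be the empirical law of $N$ batches of four cells. Let $\hat\Lambda_N$ minimize the convex function $\Lambda'\mapsto W_1(Q_4(\Lambda'),\hat Q_4)$ over $\mathcal P(\mathcal P(V))$.

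**Theorem 2.2 (Consistency with four cells).** *If $\rho$ is complete, then $\hat\Lambda_N\to\Lambda$ weakly, almost surely. If $d\ge2$, the complete curves form a dense $G_\delta$ subset of the 1-Lipschitz curves $[0,1]\to(\mathcal P(V),W_2)$ with the uniform metric.*

Corollary 4.3 of [19] applies to an injective absolutely continuous curve with uniform times, and to any sequence of measures converging weakly to $\Lambda$. It states that the discrete principal curves of these measures converge, along subsequences, to a monotone or reversed reparametrization of $\rho$. The limit is taken first in $N$ and the number of knots, and then as the length penalty vanishes. Fitting principal curves to $\hat\Lambda_N$ therefore gives the main conclusion of [19], for a generic Lipschitz curve, with $M=4$.

**Remark 2.3.** No fixed $M$ works for all curves. Let $\rho_t=(1-a(t))\mu_0+a(t)\mu_1$, where $\mu_0\neq\mu_1$ have smooth positive densities and $a$ is increasing. Then $Q_M$ depends on $a$ only through its first $M$ moments, which do not determine its range. The unconditional parts of Theorem 1.1 are therefore properties of the dynamics.

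## 3. Batch laws of diffusions

For a model $\theta$, let $K$ be the density of $Q_2$, so that $K(f,f')=\int\rho_t(f)\rho_t(f')\,d\nu(t)$. Let $\mathcal H$ be the closed span of $\{\rho_t:t\ge0\}$ in $L^2(V)$. The function $t\mapsto\rho_t(f)$ is analytic for $t>0$, so $f$ annihilates $\mathcal H$ exactly when $K(f,\bar f)=0$. In particular, $K$ determines $\mathcal H$.

When comparing two models $\theta$ and $\tilde\theta$, we write
$$h=\tilde\Psi-\Psi,\qquad A^h\rho=\operatorname{div}(\rho\nabla h)=(\tilde L-L)\rho,$$
and we let $\varphi_s$ be the flow of $\nabla h$.

### 3.1. Uniform times

Put $u\odot v=u\otimes v+v\otimes u$. In a uniform model, integrating $\partial_t(\rho_t\otimes\rho_t)$ gives the Lyapunov equation
$$(L_x+L_y)K=D\odot S,\qquad D=\frac{\rho_T-\rho_0}{T},\quad S=\frac{\rho_T+\rho_0}{2}.\tag{1}$$
If two uniform models share $K$, the Laplacians cancel when their equations are subtracted. What remains has the form
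$$K(\nabla h\cdot\nabla f,f')+K(f,\nabla h\cdot\nabla f')=\sum_{j=1}^4g_j(f)\,g_j'(f')\quad\text{for all smooth }f,f',\tag{2}$$
with $g_j,g_j'\in L^1(V)$. Thus a deterministic gradient flow preserves $K$ infinitesimally, up to an error of rank four. A gradient flow has no invariant density away from its critical points, and we use this to show that $\mathcal H$ must be small.

A *section* is a small open disc $Z$ in a level set of $h$, with $\nabla h\ne0$ on its closure. Since $h$ increases strictly along the flow, $(u,z)\mapsto\varphi_u(z)$ is a diffeomorphism from $\mathbb R\times Z$ onto an open set. For $\omega\in\mathbb R$ and complex $a\in L^\infty(Z)$, define $f_{\omega,a}(\varphi_u(z))=e^{i\omega u}a(z)$, and let $f_{\omega,a}$ vanish off this set.

**Lemma 3.1.** *Suppose $h\in C^2(V)$ satisfies (2). For every section and every $\omega$, the functions $a$ such that $f_{\omega,a}$ annihilates $\mathcal H$ form a subspace of codimension at most four. In particular, if $d\ge2$ and $\theta$ is cyclic, then $h$ is constant.*

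In the other direction, two explanations of the same data force $\mathcal H$ to be large. This step does not need uniform times.

**Lemma 3.2.** *If two models have the same $Q_2$, then $e^{sA^h}(\rho_\infty F(h))\in\mathcal H$ for all $s\in\mathbb R$ and all continuous $F$.*

Together the two lemmas force the level sets of $h$ to be parallel.

**Proposition 3.3.** *If two uniform models have the same $Q_2$, then $\nabla h$ and $\nabla|\nabla h|^2$ are linearly dependent at every point.*

To exclude this case, we treat two cells as one. The *doubled model* on $V^2$ has potential $\Psi(x)+\Psi(y)$, initial density $\rho_0\otimes\rho_0$ and the same $\nu$. Its two-cell law is $Q_4$.

**Lemma 3.4.** *Let $h$ be smooth and nonconstant, and put $\eta(x,y)=h(x)+h(y)$. Then $\nabla\eta$ and $\nabla|\nabla\eta|^2$ are linearly independent at some point.*

### 3.2. Arbitrary times

For general $\nu$, equation (1) is unavailable. Instead we use Lemma 3.2 to count eigenvalues, which brings us into the setting of Lemma 2.1.

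**Proposition 3.5.** *Suppose two models have the same $Q_2$, and that $\nabla h$ and $\nabla|\nabla h|^2$ are linearly independent at some point. Then $\rho$ is complete.*

It remains to read the dynamics off the unparametrized curve.

**Proposition 3.6 (The range determines the clock).** *Suppose $\rho_0\ne\rho_\infty$ and $\{\rho_t:0\le t\le T\}=\{\tilde\rho_t:0\le t\le\tilde T\}$. Then $(\Psi,\rho_0,T)=(\tilde\Psi,\tilde\rho_0,\tilde T)$.*

For linear changes of time this corresponds to the identifiability theorem of Guan et al. [6]. Here the change of time is arbitrary.

## 4. Application to experimental design

We compare pair laws in the norm $\|\cdot\|_*$ of the Hilbert tensor product $H^{-1}\otimes H^{-d}$. In Fourier coefficients, with $\langle k\rangle^2=1+4\pi^2|k|^2$,
$$\|K\|_*^2=\sum_{k,l\in\mathbb Z^d}\langle k\rangle^{-2}\langle l\rangle^{-2d}\,|K_{kl}|^2.$$
The weights are summable in $l$. For this reason the rates involve the dimension $d$ and not $2d$.

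Split each batch into $\lfloor M/2\rfloor$ disjoint pairs $(X,Y)$, and put $R=(NM)^{1/(2\alpha+d)}$. For $|k|\le R$, let $\hat K_{kl}$ be the average of $e^{-2\pi i(k\cdot X+l\cdot Y)}$ over all pairs. Set $\hat K_{kl}=0$ otherwise. The estimator in Theorem 1.2 is a measurable choice of
$$\hat\theta\in\operatorname*{arg\,min}_{\theta\in\Theta}\|\hat K-K_\theta\|_*.$$

Its analysis rests on a Lipschitz bound for the inverse of $\theta\mapsto K_\theta$.

**Proposition 4.1 (Stability).** *Let $\theta^*\in\Theta$ be smooth and cyclic. There are a neighbourhood $O$ of $\theta^*$ and a constant $C$ such that, for all $\theta\in O$ and all $\tilde\theta\in\Theta$,*
$$\|\tilde\Psi-\Psi\|_{-1}+\|\tilde\rho_0-\rho_0\|_{-3}+|\tilde T-T|\le C\|\tilde K-K\|_*.$$

## 5. Discussion

For a generic gradient diffusion with uniform collection times, losing the time labels changes only the constant in the minimax risk when $d\ge3$. This holds for the smallest batch that carries any information about shared age.

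The constant depends on the model, and our proof gives no explicit bound on it. Larger batches may therefore still be preferable at a given budget. We claim no optimal rate at $t=0$, and no rate when $\nu$ is unknown. We have not analysed the cost of computing $\hat\theta$. We also do not know whether four cells can be reduced to two for every model in Theorem 1.1(a).

### 5.1. Variants

*Manifolds.* The proof of Theorem 1.1 applies without change on any closed connected Riemannian manifold.

*Time-dependent potentials.* If $\Psi$ may depend on time, as in [13], then every smooth curve of positive densities arises. Remark 2.3 rules out a universal batch size, while Theorem 2.2 still applies to complete curves.

## Appendix A. Properties of the Fokker–Planck operator

**Spectral facts.** Since $L\rho=\operatorname{div}(e^{-\Psi}\nabla(e^\Psi\rho))$, the operator $-L$ is self-adjoint and nonnegative in $L^2(e^\Psi dx)$. Its spectrum is discrete and its kernel is spanned by $\rho_\infty$.

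Let $P_\lambda$ be its eigenprojections. The space $\mathcal H$ is the closed span of the vectors $P_\lambda\rho_0$. Hence the eigenvalues $0=\lambda_0<\lambda_1<\cdots$ of $-L$ on $\mathcal H$ are simple, and each $e^{-\lambda_kt}$ equals $\rho_t(f)$ for a smooth $f$.

The Müntz–Szász theorem [3, Section 4.2] says that these exponentials span a dense subspace of $C[0,T]$ when $\sum_{k\ge1}1/\lambda_k=\infty$. Therefore
$$\lambda_k\le Ck\text{ for all }k\quad\Longrightarrow\quad\rho\text{ is complete}.\tag{3}$$
For a cyclic model, min–max comparison with the Laplacian gives $\lambda_k\le Ck^{2/d}$. So cyclic models have complete curves when $d\ge2$.

In a uniform model, for every eigenvalue $\lambda>0$,
$$P_\lambda D=-g_\lambda(T)P_\lambda S,\qquad g_\lambda(T)=\tfrac2T\tanh\tfrac{\lambda T}2,\qquad g_\lambda'<0.\tag{4}$$

**Estimates on $\Theta$.** Constants in the rest of this appendix depend only on $d,\alpha,B$, and times lie in $[0,B]$. We use the product rule $\|uv\|_s\lesssim\|u\|_p\|v\|_s$, valid for $p>d/2$ and $|s|\le p$.

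It shows that $L-\Delta$ maps $H^s$ to $H^{s-1}$ for $|s|\le\alpha-1$. Elliptic regularity, interpolation and duality then give $\|(1-L)^{s/2}u\|_0\asymp\|u\|_s$ for $|s|\le\alpha$. Within this range of indices,
$$\|e^{tL}u\|_{s+a}\lesssim t^{-a/2}\|u\|_s\qquad(a\ge0).\tag{5}$$
The spectral gap is bounded below because $\Psi$ is bounded. So $\|L^{-1}u\|_{s+2}\asymp\|u\|_s$ on mean-zero distributions.

By (5), $\|\rho_t\|_\alpha+\|\partial_t\rho_t\|_{\alpha-2}\lesssim1$. The maximum principle for $e^\Psi\rho_t$ gives $c\le\rho_t\le C$. For probability densities with such bounds, [16] gives
$$W_2(\rho,\tilde\rho)\asymp\|\rho-\tilde\rho\|_{-1}.\tag{6}$$

**Lemma A.1.** *For $\theta,\tilde\theta\in\Theta$ and $a\in\{0,1\}$,*
$$\|\tilde\rho_t-e^{tL}\tilde\rho_0\|_{-a}\lesssim\|h\|_{-a}.\tag{7}$$
*If $\tilde\rho_0=\rho_0$ and $t>0$, then*
$$\|\tilde\rho_t-\rho_t\|_{-1}\ge c\|h\|_{-1}-Ct^{-1/2}\|h\|_{-2}.\tag{8}$$

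*Proof.* Put $F_s=A^h\tilde\rho_s$, which has mean zero. The product rule gives $\|F_s\|_{-a-2}+\|\partial_sF_s\|_{-a-2}\lesssim\|h\|_{-a}$ for $a=0,1,2$. By Duhamel's formula and integration by parts in time,
$$L(\tilde\rho_t-e^{tL}\tilde\rho_0)=-F_t+e^{tL}F_0+\int_0^te^{(t-s)L}\partial_sF_s\,ds.$$
This proves (7).

By (5), the last two terms have $H^{-3}$ norm at most $Ct^{-1/2}\|h\|_{-2}$. Also $\Delta h=(F_t-\nabla\tilde\rho_t\cdot\nabla h)/\tilde\rho_t$, so $\|h\|_{-1}\lesssim\|F_t\|_{-3}+\|h\|_{-2}$. This proves (8). ∎

By (7) and interpolation, $(\theta,t)\mapsto\rho_t$ is continuous into $H^{\alpha-1}$. Hence $S$ and $D$ depend continuously on $\theta$ in $H^{\alpha-1}$, and so does $K$ in $H^{\alpha-1}\otimes H^{\alpha-1}$.

**Lemma A.2.** *Smooth cyclic models are dense in $\Theta$.*

*Proof.* Smooth models that satisfy the constraints strictly are dense, so we start from one. Conjugation by $e^{\Psi/2}$ turns $-L$ into $-\Delta+U$, where $U=|\nabla\Psi|^2/4-\Delta\Psi/2$. The ground state of this operator is $e^{-\Psi/2}$.

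By [1], the smooth $U'$ for which $-\Delta+U'$ has simple spectrum are dense in $C^\infty(V)$. Write the ground state of such an operator as $e^{-\Psi'/2}$ with $\int\Psi'=0$. The Fokker–Planck operator of $\Psi'$ then has simple spectrum, and $\Psi'\to\Psi$ smoothly as $U'\to U$. Finally, by Baire's theorem, a small smooth mean-zero perturbation of $\rho_0$ makes all its spectral coefficients nonzero. ∎

## Appendix B. Deferred proofs

### B.1. Proofs for Section 2

*Proof of Lemma 2.1.* Suppose $Q_{2m+2}(\tilde\Lambda)=Q_{2m+2}(\Lambda)$. Polynomials of degree at most $m+1$ have the same inner products under both measures. The identity map on them therefore extends to an isometry $\mathcal U:L^2(\Lambda)\to L^2(\tilde\Lambda)$.

Let $\ell$ be a polynomial of degree one. Then $\mathcal U(\ell q)=\ell\,\mathcal Uq$ whenever $q$ has degree at most $m$. Such $q$ are dense and $\ell$ is bounded, so this holds for all $q\in L^2(\Lambda)$. By induction, $\mathcal U$ fixes every product $\ell_1\cdots\ell_k$.

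Taking inner products with $1$ shows that these products have the same integrals under $\Lambda$ and $\tilde\Lambda$. The Stone–Weierstrass theorem gives $\Lambda=\tilde\Lambda$. ∎

*Proof of Theorem 2.2.* We have $W_1(Q_4(\hat\Lambda_N),Q_4)\le2W_1(\hat Q_4,Q_4)\to0$ almost surely. The space $\mathcal P(\mathcal P(V))$ is compact and $Q_4(\cdot)$ is continuous. By Lemma 2.1, every limit point of $\hat\Lambda_N$ equals $\Lambda$.

For $G\in C[0,1]$ and $\epsilon>0$, consider the curves for which some $f\in C(V)$ satisfies $\sup_t|\rho_t(f)-G(t)|<\epsilon$. They form an open set. Since $C[0,1]$ is separable, the complete curves form a $G_\delta$ set.

For density, let $\gamma(t)=(t/2,0,\dots,0)$ and
$$\rho_t^\epsilon=(1-\epsilon)e^{\epsilon\Delta}\rho_t+\epsilon\,\delta_{\gamma(t)}.$$
Convolution contracts $W_2$ and $W_2^2$ is jointly convex, so $\rho^\epsilon$ is 1-Lipschitz. It converges uniformly to $\rho$ as $\epsilon\to0$.

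Given $G$, choose uniformly bounded continuous $f_k$ with $f_k(\gamma(t))=G(t)/\epsilon$, supported within distance $1/k$ of the segment $\gamma$. This segment is a null set and the densities $e^{\epsilon\Delta}\rho_t$ are uniformly bounded. Hence $\rho^\epsilon_t(f_k)\to G(t)$ uniformly, and $\rho^\epsilon$ is complete. ∎

### B.2. Proofs for Section 3

*Proof of Lemma 3.1.* Equation (2) extends to $C^1$ functions. Apply it to $f\circ\varphi_r$ and $f'\circ\varphi_r$, and integrate in $r$:
$$K(f\circ\varphi_s,f'\circ\varphi_s)-K(f,f')=\int_0^s\sum_jg_j(f\circ\varphi_r)\,g_j'(f'\circ\varphi_r)\,dr.$$
By bounded approximation, this holds for all bounded Borel $f,f'$.

Take $f=f_{\omega,a}$, where $a$ satisfies the four linear conditions $g_j(f_{\omega,a})=0$. Since $f\circ\varphi_r=e^{i\omega r}f$, the right side vanishes. Take $f'=\bar f\,\mathbf 1_{\{|u|\le k\}}$. Then $f'\circ\varphi_s\to0$ pointwise as $s\to\infty$, so
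$$K(f,f')=e^{i\omega s}K(f,f'\circ\varphi_s)\longrightarrow0.$$
Letting $k\to\infty$ gives $K(f,\bar f)=0$. Thus $f$ annihilates $\mathcal H$.

If $d\ge2$ and $h$ is nonconstant, a section exists and $L^\infty(Z)$ has infinite dimension. Some nonzero $f_{0,a}$ then annihilates $\mathcal H$, so $\theta$ is not cyclic. ∎

*Proof of Lemma 3.2.* We work in $L^2(e^\Psi dx)$, and let $P$ be the orthogonal projection onto $\mathcal H$. It commutes with $L$, so it preserves $C^\infty(V)=\bigcap_k\operatorname{dom}L^k$.

The two models have the same $\mathcal H$, which is therefore invariant under both semigroups. Differentiating at time zero shows that $L$ and $\tilde L$ preserve $\mathcal H\cap C^\infty$.

Let $G$ be $\pm A^h$ or $L+cA^h$, with $c\in\mathbb R$. Then $(1-P)GP=0$ on $C^\infty$. Integration by parts gives $\langle v,Gv\rangle\le C\|v\|^2$ for smooth $v$. For $u\in\mathcal H\cap C^\infty$, the smooth function $v_s=(1-P)e^{sG}u$ satisfies
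$$\partial_sv_s=(1-P)Gv_s,\qquad v_0=0.$$
By Grönwall's inequality, $v_s=0$ for $s\ge0$. Since $\mathcal H\cap C^\infty$ is dense in $\mathcal H$, the operator $e^{sG}$ preserves $\mathcal H$.

Now $\rho_\infty\in\mathcal H$, and $L+cA^h$ is the Fokker–Planck operator of $\Psi+ch$. Running its semigroup from $\rho_\infty$ to equilibrium shows that $\rho_\infty e^{-ch}\in\mathcal H$ for every $c$. By Stone–Weierstrass, $\rho_\infty F(h)\in\mathcal H$ for every continuous $F$. Applying $e^{sA^h}$ finishes the proof. ∎

*Proof of Proposition 3.3.* It suffices to show that $|\nabla h|$ is constant on every section $Z$. Let $Z\subset\{h=c_0\}$. For $c$ near $c_0$, let $u(c,z)$ be the time at which the flow from $z$ reaches level $c$. Then
$$u(c_0,z)=0,\qquad\partial_cu(c_0,z)=|\nabla h(z)|^{-2}.$$
In the coordinates $(c,z)$, the measure $\rho_\infty$ has a smooth positive density $w(c,z)$.

Suppose $f_{\omega,a}$ annihilates $\mathcal H$. Lemma 3.2, with $F$ supported near $c_0$, gives
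$$\int_Za(z)\,e^{i\omega u(c,z)}w(c,z)\,dz=0\quad\text{for all }c\text{ near }c_0.$$
By Lemma 3.1, the continuous kernel $e^{i\omega u(c,z)}w(c,z)$ therefore has rank at most four, for every $\omega$.

Suppose $|\nabla h|$ is not constant on $Z$. Choose $z_0,\dots,z_4\in Z$ and $\epsilon>0$ so that the numbers $\zeta_j=\exp(i\epsilon|\nabla h(z_j)|^{-2})$ are distinct. Evaluate the kernel at the points $(c_0+k\epsilon/\omega,z_j)$, for $0\le j,k\le4$. As $\omega\to\infty$, these singular matrices converge to $(\zeta_j^k\,w(c_0,z_j))_{j,k}$. The limit is a Vandermonde matrix times a positive diagonal matrix, so it is invertible. This is a contradiction. ∎

*Proof of Lemma 3.4.* Suppose the two gradients are dependent everywhere. Then for any two noncritical points $x,y$ of $h$, there is a single number $\kappa$ with $\nabla|\nabla h|^2=\kappa\nabla h$ at both. So $\kappa$ is constant on the noncritical set.

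Along a nonconstant flow line this gives $|\nabla h|^2(\varphi_sx)=e^{\kappa s}|\nabla h|^2(x)$, which is not integrable over $s\in\mathbb R$. But its integral is at most $\max h-\min h$. ∎

*Proof of Proposition 3.5.* We construct about $\lambda$ almost orthogonal elements of $\mathcal H$ with energy at most $\lambda$, and apply (3).

Let $x_0$ be the given point. Consider $\omega=(\omega_1,\omega_2)$ in the convex cone $\{\omega_1>0,\ |\omega_2|\le\epsilon\omega_1\}$, and put $s=\omega_2/\omega_1$. We have $e^{sA^h}u=(u\circ\varphi_s)\det D\varphi_s$. By Lemma 3.2, the complexification of $\mathcal H$ therefore contains
$$u_\omega=w_s\,e^{i\Phi_\omega},\qquad w_s=e^{sA^h}\rho_\infty>0,\qquad\Phi_\omega=\omega_1\,h\circ\varphi_s.$$

The derivative $\partial_\omega\Phi_\omega=(h-s|\nabla h|^2,\ |\nabla h|^2)\circ\varphi_s$ is a smooth function of $(s,x)$. At $(0,x_0)$ its two components have independent spatial gradients. Integrate it along the segment from $\omega'$ to $\omega$. For small $\epsilon$, on a fixed neighbourhood of $x_0$, we obtain
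$$|\nabla(\Phi_\omega-\Phi_{\omega'})|\ge c|\omega-\omega'|,\qquad\|\Phi_\omega-\Phi_{\omega'}\|_{C^4}\le C|\omega-\omega'|.$$
Let $0\le\chi\le1$ be a nonzero smooth cutoff supported there. Then $\int\chi|u_\omega|^2\ge c$, and three integrations by parts give
$$\Big|\int\chi\,u_\omega\bar u_{\omega'}\Big|\le C|\omega-\omega'|^{-3}.$$

Restrict $\omega$ to a lattice $\ell\mathbb Z^2$. For large $\ell$ the matrix of these integrals is diagonally dominant, so
$$\Big\|\sum_\omega a_\omega u_\omega\Big\|_0^2\ge c\sum_\omega|a_\omega|^2.$$
Take the $2k$ shortest lattice points in the cone. They satisfy $\|u_\omega\|_1^2\le C|\omega|^2\le Ck$. Since their Gram matrix is bounded below, the Dirichlet form of $-L$ has trace at most $Ck^2$ on their span. By Ky Fan's principle,
$$k\lambda_k\le\lambda_0+\dots+\lambda_{2k-1}\le Ck^2.$$
Now (3) applies. ∎

*Proof of Proposition 3.6.* Neither curve is stationary. Along each, the squared weighted $L^2$ distance to its equilibrium has strictly negative derivative for $t>0$. Hence both curves are injective, and $\rho_t=\tilde\rho_{\tau(t)}$ for a homeomorphism $\tau$ that is smooth on $(0,T)$. Differentiating,
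$$(\tau'-1)L\rho_t+\tau'A^h\rho_t=0.\tag{9}$$

Suppose $h$ is nonconstant. Then $\int hA^h\rho_t=-\int|\nabla h|^2\rho_t\ne0$, so $\tau'$ never equals $1$. By (9), $\rho_t$ is the equilibrium of $L+c(t)A^h$, where $c=\tau'/(\tau'-1)$. That is, $\rho_t=\exp(-\Psi-c(t)h-z(t))$ for a normalizing constant $z(t)$.

Substituting this into $\partial_t\rho_t=L\rho_t=-cA^h\rho_t$ gives
$$c\,(\Delta h-\nabla\Psi\cdot\nabla h)-c^2|\nabla h|^2=c'h+z'.$$
The curve is not constant, so $c$ takes two distinct nonzero values. Eliminating the first term between the two resulting equations shows that $|\nabla h|^2$ is an affine function of $h$. This affine function vanishes at both $\max h$ and $\min h$. Thus $\nabla h\equiv0$, a contradiction.

So $h=0$. Since $L\rho_t\ne0$, equation (9) gives $\tau'=1$. Hence $\tau(t)=t$, and the claim follows. ∎

*Proof of Theorem 1.1.* (a) Suppose two uniform models have the same $Q_4$. Their doubled models have the same two-cell law, and their potentials differ by $\eta(x,y)=h(x)+h(y)$. Proposition 3.3 and Lemma 3.4 give $h=0$.

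If instead $d\ge2$, the model $\theta$ is cyclic and only $Q_2$ agrees, then Lemma 3.1 gives $h=0$. This case needs only $\tilde\Psi\in C^2$, so it also covers competitors in $\Theta$.

In either case, (1) gives $D\odot S=\tilde D\odot\tilde S$. Integrating out one variable gives $D=\tilde D$. Since $D\ne0$, we also get $S=\tilde S$. Then (4) gives $T=\tilde T$, and $\rho_0=S-TD/2=\tilde\rho_0$.

(b) Suppose $Q_6$ agrees and $h$ is nonconstant. By Lemma 3.4 and Proposition 3.5, the doubled curve $\rho_t\otimes\rho_t$ is complete. So polynomials of degree at most two are dense in $L^2(\Lambda)$, and Lemma 2.1 gives $\Lambda=\tilde\Lambda$. The supports of these measures are the ranges of the two curves. Proposition 3.6 then gives $h=0$, a contradiction.

If $d\ge2$ and $\theta$ is cyclic, then $\rho$ itself is complete, so $Q_4$ determines $\Lambda$. By Proposition 3.6, it determines $(\Psi,\rho_0,T)$. Since $\rho$ is injective, it also determines $\nu$. ∎

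### B.3. Proofs for Section 4

*Proof of Proposition 4.1.* Let $\mathcal X$ be the space of mean-zero triples $(h,u,v)\in H^{-1}\times H^{-3}\times H^{-3}$, and let $\mathcal Y=H^{-3}\otimes H^{-d-2}$. Define a linear map $\mathcal X\to\mathcal Y$ by
$$\mathcal T_{\theta,\tilde\theta}(h,u,v)=u\odot\tilde S+D\odot v-(A^h_x+A^h_y)K.$$
By Appendix A, it is bounded and depends continuously on $(\theta,\tilde\theta)$ in operator norm. Subtracting the two instances of (1) gives the exact identity
$$\mathcal T_{\theta,\tilde\theta}(\tilde\Psi-\Psi,\tilde D-D,\tilde S-S)=(\tilde L_x+\tilde L_y)(\tilde K-K).\tag{10}$$
The right side has $\mathcal Y$-norm at most $C\|\tilde K-K\|_*$. In Steps 1 and 2 we work at $\theta=\tilde\theta=\theta^*$, where $K,S,D$ are smooth, and we write $\mathcal T$ for the operator.

*Step 1: $\mathcal T$ is bounded below up to a compact term.* For smooth $f$, put $K_f(x)=\int K(x,y)f(y)\,dy$. Pairing $\mathcal T(h,u,v)$ with $f$ in the second variable gives
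$$S(f)\,u+D(f)\,v-\operatorname{div}(K_f\nabla h)+\big[\,u(f)S+v(f)D+K_{\nabla h\cdot\nabla f}\big].\tag{11}$$
The bracket maps $\mathcal X$ continuously into $C^\infty(V)$.

For each $x$ there is a smooth $f$ with $S(f)=D(f)=0$ and $K_f(x)\ne0$. Otherwise $K(x,\cdot)=a\rho_0+b\rho_T$ for some numbers $a,b$. The nonzero measure $T^{-1}\rho_t(x)\,dt-a\delta_0-b\delta_T$ on $[0,T]$ would then annihilate every function $t\mapsto\rho_t(f)$, contradicting completeness.

By compactness, finitely many such functions $f_i$ satisfy $\sum_iK_{f_i}^2>0$ on $V$. Multiply (11) for $f_i$ by $-K_{f_i}/\sum_jK_{f_j}^2$ and sum over $i$. This gives
$$\Delta h+\xi\cdot\nabla h=\mathcal B\,\mathcal T(h,u,v)+\mathcal R(h,u,v),\tag{12}$$
where $\xi$ is a smooth vector field, $\mathcal B:\mathcal Y\to H^{-3}$ is bounded, and $\mathcal R:\mathcal X\to C^\infty$ is continuous. The map $h\mapsto\xi\cdot\nabla h$ is compact from $H^{-1}$ to $H^{-3}$, so (12) controls $\|h\|_{-1}$ up to compact terms.

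Since $S$ and $D$ are linearly independent, we may also use (11) with $(S(f),D(f))$ equal to $(1,0)$ and to $(0,1)$. This controls $u$ and $v$. Altogether,
$$\|q\|_{\mathcal X}\le C\|\mathcal Tq\|_{\mathcal Y}+\|\mathcal Cq\|\qquad(q\in\mathcal X)\tag{13}$$
for some compact operator $\mathcal C$.

*Step 2: $\mathcal T$ is bounded below.* Suppose $\mathcal T(h,u,v)=0$. By (12) and elliptic regularity, $h$ is smooth. By (11), so are $u$ and $v$. The equation $\mathcal T(h,u,v)=0$ then has the form (2), and Lemma 3.1 gives $h=0$.

Hence $u\odot S+D\odot v=0$. Integrating out one variable gives $u=0$, and then $v=0$ because $D\ne0$. So $\mathcal T$ is injective.

If unit vectors $q_n$ satisfied $\mathcal Tq_n\to0$, then (13) would give a subsequence converging to a unit vector in the kernel. So $\mathcal T$ is bounded below. The same then holds for $\mathcal T_{\theta,\tilde\theta}$, uniformly over $\theta,\tilde\theta$ in an open neighbourhood $O_1$ of $\theta^*$. On this neighbourhood, (10) gives
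$$E:=\|\tilde\Psi-\Psi\|_{-1}+\|\tilde D-D\|_{-3}+\|\tilde S-S\|_{-3}\le C\|\tilde K-K\|_*.$$

*Step 3: the duration and the initial density.* We have $\tilde\rho_0=\tilde S-\tilde T\tilde D/2$ and $\tilde\rho_{\tilde T}=\tilde S+\tilde T\tilde D/2$. So (5) and (7) give
$$\big\|(S+\tilde TD/2)-e^{\tilde TL}(S-\tilde TD/2)\big\|_{-3}\le CE.$$
By (4), the component of this vector at an eigenvalue $\lambda>0$ is
$$\tfrac{\tilde T}{4}(1+e^{-\lambda\tilde T})(1+e^{-\lambda T})\big(g_\lambda(\tilde T)-g_\lambda(T)\big)P_\lambda\rho_0.$$
After shrinking $O_1$, we have $\|\rho_0-\rho_\infty\|_0\ge c$ on it. Also $\|\rho_0\|_1\le B$, and the spectral gap is bounded below. Hence the projection of $\rho_0$ onto the eigenvalues in a fixed compact subinterval of $(0,\infty)$ has norm bounded below. For $\lambda$ in this interval, $|g_\lambda'|\ge c$ on $[1/B,B]$. It follows that $|\tilde T-T|\le CE$, and then $\|\tilde\rho_0-\rho_0\|_{-3}\le CE$.

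*Step 4: distant competitors.* By the two-cell case of Theorem 1.1(a), no other point of $\Theta$ has the same $K$ as $\theta^*$. By compactness, $\|\tilde K-K_{\theta^*}\|_*\ge2c>0$ for all $\tilde\theta\notin O_1$. Choose a neighbourhood $O\subset O_1$ on which $\|K-K_{\theta^*}\|_*\le c$. For $\theta\in O$ and $\tilde\theta\notin O_1$, the asserted inequality holds because its left side is bounded. ∎

*Proof of Theorem 1.2.* Let $\Theta_0$ be the union of the open neighbourhoods given by Proposition 4.1. It is dense by Lemma A.2. Every compact subset of $\Theta_0$ is covered by finitely many of them, so the stability constant is uniform on it.

(i) Condition on the hidden times. For $|k|\le R$, the coefficient $\hat K_{kl}$ has variance at most $1/(N\lfloor M/2\rfloor)$. Its mean is the corresponding coefficient of $N^{-1}\sum_n\rho_{t_n}\otimes\rho_{t_n}$. This average has expected squared $L^2$ distance $O(1/N)$ from $K$. Finally, $K$ is bounded in $H^\alpha\otimes L^2$. Therefore
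$$\mathbb E\|\hat K-K\|_*^2\lesssim\frac1{NM}\sum_{|k|\le R}\langle k\rangle^{-2}+\frac1N+R^{-2\alpha-2}\lesssim\varepsilon^2.$$

By the definition of $\hat\theta$, we have $\|K_{\hat\theta}-K\|_*\le2\|\hat K-K\|_*$. Proposition 4.1 then bounds the expectations of $\|\hat\Psi-\Psi\|_{-1}$, $\|\hat\rho_0-\rho_0\|_{-3}$ and $|\hat T-T|$ by $C\varepsilon$. By (5), (6) and (7),
$$W_2(\hat\rho_t,\rho_t)\lesssim t^{-1}\|\hat\rho_0-\rho_0\|_{-3}+\|\hat\Psi-\Psi\|_{-1}.$$
The bound for the drift follows from Jensen's inequality and the interpolation inequality
$$\|h\|_1\le\|h\|_{-1}^{(\alpha-1)/(\alpha+1)}\|h\|_\alpha^{2/(\alpha+1)}.$$

(ii) Choose $(\Psi,\rho_0,T)\in O$ with $\|\Psi\|_\alpha<B$. Put $R=n^{1/(2\alpha+d)}$, and let $I$ contain one vector from each pair $\pm k$ with $R\le|k|\le2R$. For $\sigma\in\{0,1\}^I$ and a small fixed $\epsilon>0$, define
$$h_\sigma(x)=\epsilon R^{-\alpha-d/2}\sum_{k\in I}\sigma_k\cos(2\pi k\cdot x).$$
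Then $\|h_\sigma\|_\alpha\lesssim\epsilon$, and $h_\sigma\to0$ uniformly as $n\to\infty$. So the models $(\Psi+h_\sigma,\rho_0,T)$ lie in $O$ for large $n$.

By the Varshamov–Gilbert bound [17, Lemma 2.9], there are at least $\exp(cR^d)$ vectors $\sigma$ at mutual Hamming distance at least $|I|/8$. For any two of them and any fixed $s$,
$$\|h_\sigma-h_{\sigma'}\|_s\asymp\epsilon R^{s-\alpha}.$$
Their drifts are thus separated by $c\epsilon R^{1-\alpha}$ in $L^2$. By (6) and (8), their marginals at time $t$ are separated by $c\epsilon R^{-1-\alpha}$ in $W_2$, once $n$ is large.

By (7) and the lower bound on the densities, one cell observed at any time contributes Kullback–Leibler divergence at most $C\|h_\sigma-h_{\sigma'}\|_0^2$. By the chain rule, the divergence for the whole experiment, adaptive or not, is at most
$$Cn\epsilon^2R^{-2\alpha}=C\epsilon^2R^d.$$
For small $\epsilon$, this is less than one tenth of the logarithm of the number of hypotheses. Fano's method [17, Theorem 2.5] then bounds each minimax risk below by a constant times the corresponding separation. Since $R^{-1-\alpha}=r(n)$ and $R^{1-\alpha}=r(n)^{(\alpha-1)/(\alpha+1)}$, the proof is complete. ∎
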